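\documentclass[reqno]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpG}{\Sp^{\mathsf{g}G}}
\newcommand{\SpT}{\Sp^{\mathsf{g}\TT}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\PG}{\mathsf{P}_G}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
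\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tE}{\widetilde{\mathsf{E}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coAlg}{coAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coInd}{coInd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{A naive approach to genuine spectra for all compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct genuine $G$-spectra from their geometric fixed points for every compact Lie group $G$. The gluing data are encoded by an explicit comonad, a restricted product of Tate constructions. Bounded-below $G$-spectra are the same as bounded-below coalgebras, and no bound is needed $\ZZ$-linearly or in bounded chromatic height. Arbitrary $G$-spectra are obtained by performing the same construction twice. When $G$ is infinite the second step cannot be omitted, and the right-lax limit description of Ayala, Mazel-Gee and Rozenblyum, which holds for finite groups, fails for every choice of exact gluing functors.
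\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}

Let $G$ be a compact Lie group, and let $\PG$ be its poset of conjugacy classes of closed subgroups. A genuine $G$-spectrum $X$ has geometric fixed points $\Phi^HX$ for each $(H)\in\PG$, on which the Weyl group $\W(H)$ acts. Keeping only these homotopy actions gives a conservative functor
\[
\Phi:\SpG\longrightarrow \cD:=\prod_{(H)\in\PG}\Sp^{\h\W(H)}.
\]
The reconstruction problem asks what must be added to $\Phi X$ in order to recover $X$. The answer should be \emph{naive}: it should not itself refer to genuine equivariant spectra.

For finite $G$ the problem was solved by Ayala, Mazel-Gee and Rozenblyum \cite{AMR17,AMR24}, following Glasman \cite{Gla}. They identify $\SpG$ with a right-lax limit over $\PG$ whose gluing functors are Tate constructions. Theorem A of \cite{AMR17} asserts this for all compact Lie groups. However, the later treatments \cite{AMR24,Sha} prove reconstruction for \emph{down-finite} posets, and $\PG$ is down-finite only when $G$ is finite. The poset of finite subgroups of the circle $\TT$ is down-finite, so the results of \cite{AMR17} on cyclotomic spectra are not in question.

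Here we solve the problem for all compact Lie groups. We replace the lax limit by coalgebras for an explicit comonad on $\cD$. This describes the bounded-below $G$-spectra (Theorem \ref{main.A}), and a second application of the same construction describes all $G$-spectra (Theorem \ref{main.B}). For infinite $G$ neither the lax limit nor a single application can suffice (Theorem \ref{main.C}). In particular, \cite[Theorem A]{AMR17} holds if and only if $G$ is finite.

\subsection{The Tate comonad}

For $Y=(Y_H)\in\cD$, put
\begin{equation}\label{eq.theta}
\Theta(Y)_K:=\colim_V\ S^{-V^K}\otimes\prod_{(H)\in\PG}\hom\big((G/K)^H_+,\ S^{V^H}\otimes Y_H\big)^{\h\W(H)},
\end{equation}
where $V$ runs through the finite-dimensional subrepresentations of a complete $G$-universe. In Construction \ref{con.theta} we make $\Theta$ into a comonad on $\cD$, using only presheaves of spectra on the orbit category. We call it the \emph{Tate comonad}.

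If the product in \eqref{eq.theta} had only the factor indexed by $H$, we would obtain the gluing functor of \cite{AMR17,AMR24} from $H$ to $K$. What matters for infinite groups is that the colimit is taken after the product.

\begin{example}
For $G=\TT$ we have
\[
\Theta(Y)_{C_m}\simeq\prod_{n\mid m}Y_{C_n}^{\tau(C_m/C_n)},\qquad
\Theta(Y)_\TT\simeq Y_\TT\times\colim_{V^\TT=0}\ \prod_{n\geq1}\big(S^{V^{C_n}}\otimes Y_{C_n}\big)^{\h(\TT/C_n)},
\]
where $\tau$ is the generalized Tate construction of \cite{AMR17}. Each $V$ in the last colimit has $V^{C_n}=0$ for almost all $n$. So this colimit is a restricted product: a class in it has a component in each Tate construction, together with a lift to the homotopy fixed points for almost all $n$.
\end{example}

\subsection{A naive description of bounded-below $G$-spectra}

We call $X\in\SpG$ \emph{bounded below} if the spectra $X^H$ have a common lower bound. We call $Y\in\cD$, or a coalgebra with underlying object $Y$, \emph{bounded below} if the spectra $Y_H$ have a common lower bound. The subscripts $+$ and $\geq0$ indicate bounded-below and connective objects.

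\begin{maintheorem}[Reconstruction in one step (Theorem \ref{thm.one})]\label{main.A}
For every compact Lie group $G$, the functor $\Phi$ lifts to a functor $\Phi':\SpG\to\coAlg_\Theta(\cD)$, which restricts to equivalences
\[
\SpG_+\simeq\coAlg_\Theta(\cD)_+\qquad\text{and}\qquad \SpG_{\geq0}\simeq\coAlg_\Theta(\cD)_{\geq0}.
\]
If $R$ is $\ZZ$ or a finite chromatic localization $L_n^f\Sph$ of the $p$-local sphere, then with no boundedness hypothesis we have
\[
\Mod_R(\SpG)\simeq\coAlg_\Theta(\Mod_R(\cD)).
\]
\end{maintheorem}

Since $\SpG$ is the stabilization of its connective part, this already determines the whole $\infty$-category.

\begin{cor}\label{cor.stab}
For every compact Lie group $G$, the $\infty$-category $\SpG$ is the stabilization of $\coAlg_\Theta(\cD)_{\geq0}$.
\end{cor}

\begin{remark}
The main input is a uniform nilpotence theorem (Theorem \ref{thm.nil}). Let $r$ be the largest rank of an elementary abelian subquotient of $G$. Then every bounded-below $G$-spectrum is built in at most $(\dim G+1)(2r+1)$ steps from objects in the image of the right adjoint of $\Phi$. This holds although $\PG$ contains infinite chains when $G$ is infinite.
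\end{remark}

\subsection{A naive description of all $G$-spectra}

Construction \ref{con.theta} can be iterated. Applied a second time, it gives a comonad $\Theta'$ on $\coAlg_\Theta(\cD)$, with components
\begin{equation}\label{eq.theta2}
\Theta'(Y)_K\simeq\colim_V\ S^{-V^K}\otimes\Tot\prod_{(H)\in\PG}\hom\big((G/K)^H_+,\ S^{V^H}\otimes(\Theta^\bullet Y)_H\big)^{\h\W(H)}.
\end{equation}

\begin{maintheorem}[Reconstruction in two steps (Theorem \ref{thm.two})]\label{main.B}
For every compact Lie group $G$, the functor $\Phi$ lifts to an equivalence
\[
\SpG\simeq\coAlg_{\Theta'}\big(\coAlg_\Theta(\cD)\big).
\]
When $G$ is finite, $\Theta'$ is the identity comonad.
\end{maintheorem}

\subsection{Obstructions to simpler descriptions}

One would prefer to have Theorem \ref{main.A} with no boundedness hypothesis, or else a lax limit over $\PG$ with better gluing functors. Both are impossible.

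\begin{maintheorem}[Sharpness (Proposition \ref{prop.lax} and Theorem \ref{thm.tower})]\label{main.C}
Let $G$ be an infinite compact Lie group.
\begin{enumerate}
\item Let $\cE$ be any left-lax left $\PG$-module with fibers $\Sp^{\h\W(H)}$ whose monodromy functors preserve zero objects. Then no functor from $\SpG_+$ to the right-lax limit of $\cE$ with components $\Phi^H$ is fully faithful.
\item The functor $\Phi':\SpG\to\coAlg_\Theta(\cD)$ is not fully faithful. More generally, the functor $X\mapsto X^G$ does not lie in the closure under limits of the functors $\psi\circ\Phi$, where $\psi:\cD\to\Sp$ is any functor with $\psi(0)\simeq0$.
\end{enumerate}
\end{maintheorem}

Part (1) is elementary. Part (2) uses Lubin--Tate theories of all heights at once; by Theorem \ref{main.A}, no example of bounded height exists. The same examples show that unbounded genuine $p$-cyclotomic spectra admit no description as a lax equalizer of the kind found by Nikolaus and Scholze in the bounded-below case (Corollary \ref{cor.cyc}).

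\subsection{Miscellaneous remarks}

\begin{remark}
The idea of recording gluing data as a coalgebra structure comes from the classification of Taylor towers by Arone and Ching \cite{AC}. Glasman \cite{Gla} related their work to $G$-spectra. For finite $G$, our reconstruction theorems repackage the known one.
\end{remark}

\begin{remark}
The use of boundedness follows Nikolaus and Scholze \cite{NS}. Proposition \ref{prop.orbit} generalizes their Tate orbit lemma, and the zigzag in the proof of Theorem \ref{thm.nil} is a widened form of their iterated pullback for $C_{p^n}$. Bounded-below descriptions are also known for dihedral groups \cite{QS} and for the finite subgroups of $\TT$ \cite[Proposition 5.26]{Wag}. The nilpotence of Euler classes on which we rely goes back to Quillen \cite{Qui} and Carlsson \cite{Car}; see also \cite{MNN}. Subramanian \cite{Sub} proves the case of Proposition \ref{prop.orbit} in which the group is a $p$-group, the family is trivial, and the spectrum is inflated and $p$-complete.
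\end{remark}

\begin{remark}
Rationally, restricted products appear in the models of Greenlees for the circle \cite{Gre} and of Greenlees and Shipley for tori \cite{GS}. The failure of the lax limit for rational $\TT$-spectra can be read off from the former. Balchin, Barthel and Greenlees \cite{BBG} decompose rational $G$-spectra, for any compact Lie group, into finitely many layers. We likewise use a finite filtration, by the dimension of subgroups. Combined with \cite{AMR24}, that filtration formally gives a finite lax limit, but one whose gluing data are defined by means of $\SpG$. The comonads $\Theta$ and $\Theta'$ are defined without it.
\end{remark}

\subsection{Outline}

In \S\ref{sec.comonad} we construct the comonads. In \S\ref{sec.nil} we prove the nilpotence theorems, and in \S\ref{sec.rec} we deduce Theorems \ref{main.A} and \ref{main.B}. Theorem \ref{main.C} is proved in \S\ref{sec.obs}.

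\subsection{Notation and conventions}

We work with $\infty$-categories. Subgroups are closed, $H_0$ is the identity component of $H$, and $d:=\dim G$. We write $\hom$ for mapping spectra and $F(-,-)$ for the internal hom of $G$-spectra. We identify pointed $G$-spaces with their suspension spectra, and $\ZZ$ with its Eilenberg--Mac Lane spectrum. The trivial group counts as elementary abelian.

We use the standard properties of genuine $G$-spectra \cite{LMS} freely. In particular, the functors $\Phi^H$ are symmetric monoidal, preserve colimits, are jointly conservative, and send a pointed $G$-space $A$ to $A^H$.

\section{The Tate comonad}\label{sec.comonad}

In this section we collect some facts about geometric fixed points. We then construct $\Theta$ and $\Theta'$ and relate them to $\SpG$.

\subsection{Preliminaries on equivariant spectra}

\begin{notation}
The \emph{support} of $X\in\SpG$ is the set of $(H)\in\PG$ with $\Phi^HX\not\simeq0$. We say that $X$ is \emph{supported at $H$} if its support is contained in $\{(H)\}$. We say that $X$ \emph{vanishes below dimension $l$} if its support contains no subgroup of dimension less than $l$, and similarly for objects of $\cD$. A map $f$ is \emph{$\Phi$-null} if $\Phi f$ is null in $\cD$.

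For a family $\cF$ we have the cofiber sequence $\E\cF_+\to\Sph\to\tE\cF$. For $\cF'\subset\cF$, the cofiber of $\E\cF'_+\to\E\cF_+$ has support $\cF\setminus\cF'$. We write $\cF_l$ for the family of subgroups of dimension at most $l$, and $\cP$ for the family of proper subgroups.
\end{notation}

\begin{observation}\label{obs.strata}
Let $\rho_H$ be the right adjoint of $\Phi^H:\SpG\to\Sp^{\h\W(H)}$. Then $\Phi$ has the right adjoint $\rho Y=\prod_{(H)}\rho_HY_H$. By adjunction,
\begin{equation}\label{eq.rho}
(\rho_HY)^K\simeq\hom\big((G/K)^H_+,Y\big)^{\h\W(H)}.
\end{equation}
So $\res_K\rho_HY\simeq0$ unless $(H)\leq(K)$. Taking $K=H$ gives $\Phi^H\rho_HY\simeq(\rho_HY)^H\simeq Y$, by way of the counit. Thus $\rho_H$ is fully faithful, and its image is the right orthogonal of the kernel of $\Phi^H$.

Consequently, if $E$ is supported at $H$, then $F(E,X)$ lies in the image of $\rho_H$, and the unit gives a natural equivalence
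\begin{equation}\label{eq.pure}
E\otimes X\simeq E\otimes\rho_H\Phi^HX.
\end{equation}
\end{observation}

\begin{observation}\label{obs.antichain}
Suppose that the support of $E$ is an antichain. Let $\cF_{\leq H}$ be the family of subconjugates of $H$. The map $\bigoplus_{(H)}\E\cF_{\leq H+}\otimes E\to E$, with the sum taken over the support, is an equivalence on geometric fixed points. Each summand is supported at a single subgroup. Hence $F(E,X)$ lies in the image of $\rho$.
\end{observation}

\begin{observation}\label{obs.ind}
Every subgroup in the support of $\Ind_H^GZ$ is $G$-conjugate to one in the support of $Z$. To see this, choose $E$ supported at $K$ with $\Phi^KE\simeq\Sph$, and use $E\otimes\Ind_H^GZ\simeq\Ind_H^G(\res_HE\otimes Z)$. The same holds for coinduction, by the Wirthm\"uller equivalence $\coInd_H^GZ\simeq\Ind_H^G(S^{-L}\otimes Z)$, where $L$ is the tangent representation of $G/H$ at the identity coset.
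\end{observation}

\begin{observation}\label{obs.conn}
The $G$-spectra all of whose genuine fixed points are connective are generated under colimits and extensions by the orbits. They are preserved by tensor products, restriction and induction. They form the connective part of a right complete t-structure.

Moreover, $X$ is connective if and only if every $\Phi^HX$ is. The forward direction is checked on orbits. For the converse, the descending chain condition lets us assume that $\res_HX$ is connective for all proper $H$. Then $\E\cP_+\otimes X$ is connective, and so is $(\tE\cP\otimes X)^G=\Phi^GX$. Hence $X^G$ is connective.
\end{observation}

\subsection{The construction}

\begin{notation}
Let $\cN$ be the $\infty$-category of presheaves of spectra on the orbit $\infty$-category of $G$. Restriction to the maximal subgroupoid gives a functor $u:\cN\to\cD$. Its right adjoint is the right Kan extension
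\[
(u^RY)(G/K)\simeq\prod_{(H)}\hom\big((G/K)^H_+,Y_H\big)^{\h\W(H)}.
\]
Choose representations $0=V_0\subset V_1\subset\cdots$ that exhaust a complete universe. Let $\sigma_n:\cN\to\cN$ be the pointwise tensor product with the presheaf $G/H\mapsto S^{(V_{n+1}-V_n)^H}$.

A \emph{cone} in a cocomplete stable $\infty$-category $\cE$ is a sequence of left adjoints $f_n:\cN\to\cE$ together with equivalences $f_{n+1}\sigma_n\simeq f_n$. The basic example is the cone in $\cD$ given by $u_n(M)_H:=S^{-V_n^H}\otimes M(G/H)$.
\end{notation}

We recall two formal facts. First, a left adjoint $f$ with target $\cE$ determines a comonad $ff^R$, and comonad maps $ff^R\to\Theta$ are the same as lifts of $f$ to $\coAlg_\Theta(\cE)$. This is the dual of \cite[\S\S4.7.1, 4.7.3]{HA}. It makes $f\mapsto ff^R$ a functor on left adjoints over $\cE$. Second, colimits of comonads are computed on underlying endofunctors, by the dual of \cite[Corollary 3.2.2.5]{HA}.

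\begin{construction}\label{con.theta}
For a cone $f_\bullet$ in $\cE$, define the comonad
\[
\Theta(f_\bullet):=\colim_n\ f_nf_n^R.
\]
It is exact, so its coalgebras form a cocomplete stable $\infty$-category. The maps $f_nf_n^R\to\Theta(f_\bullet)$ give compatible lifts $f_n':\cN\to\coAlg_{\Theta(f_\bullet)}(\cE)$. These preserve colimits and have presentable source, so they are left adjoints and form a new cone. We set
\[
\Theta:=\Theta(u_\bullet)\qquad\text{and}\qquad\Theta':=\Theta(u'_\bullet).
\]
The formula for $u^R$ gives \eqref{eq.theta}. The right adjoint of $u_n'$ is $Y\mapsto\Tot u_n^R\Theta^\bullet Y$, which gives \eqref{eq.theta2}. Replacing $\Sp$ by $\Mod_R$ throughout gives the $R$-linear comonad of Theorem \ref{main.A}.
\end{construction}

Genuine spectra enter only now. The $\infty$-category $\SpG$ is the colimit, in presentable $\infty$-categories and left adjoints, of the sequence $\cN\xrightarrow{\sigma_0}\cN\xrightarrow{\sigma_1}\cdots$; see \cite[Appendix C]{GM}. The structure functors $s_n:\cN\to\SpG$ are given by $S^{-V_n}\otimes\Sigma^\infty$. Since $\Phi$ is symmetric monoidal, we have an equivalence of cones $\Phi s_\bullet\simeq u_\bullet$.

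\begin{prop}\label{prop.identify}
Let $f:\SpG\to\cE$ be a left adjoint. Then $\Theta(fs_\bullet)\simeq ff^R$ as comonads. Under this equivalence the lifted cone is $f's_\bullet$, where $f':\SpG\to\coAlg_{ff^R}(\cE)$ is the comparison functor.
\end{prop}

\begin{proof}
The lifts $f's_n$ determine a comonad map $\Theta(fs_\bullet)\to ff^R$, which carries the lifted cone to $f's_\bullet$. On underlying functors it is obtained from the map $\colim_ns_ns_n^R\to\id$ by composing with $f$ and $f^R$. Now $\SpG$ is the limit of the tower of right adjoints $\sigma_n^R$, so
\[
\hom(\colim_ns_ns_n^RX,X')\simeq\lim_n\hom(s_n^RX,s_n^RX')\simeq\hom(X,X').
\]
Hence that map is an equivalence.
\end{proof}

\begin{observation}\label{obs.comparison}
Taking $f=\Phi$ gives $\Theta\simeq\Phi\rho$ and the comparison functor $\Phi':\SpG\to\coAlg_\Theta(\cD)$. Its right adjoint is $\rho'Y=\Tot\rho\Theta^\bullet Y$. The unit of this adjunction is the map $X\to\Tot(\rho\Phi)^{\bullet+1}X$. The cosimplicial object $\Theta^{\bullet+1}Y$ in $\cD$ is split, with limit $Y$, and the counit is the map
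\[
\Phi\Tot\rho\Theta^\bullet Y\longrightarrow\Tot\Theta^{\bullet+1}Y\simeq Y.
\]
Taking $f=\Phi'$ in Proposition \ref{prop.identify} gives $\Theta'\simeq\Phi'\rho'$.

The same statements hold for $R$-modules, and $\Phi$ and $\rho$ commute with forgetting the module structure.
\end{observation}

\section{Nilpotence}\label{sec.nil}

In this section we show that the $G$-spectra of Theorem \ref{main.A} are finitely built from the image of $\rho$.

\begin{definition}
A $G$-spectrum is \emph{$m$-nilpotent} if it has a finite filtration with $m$ graded pieces, each in the image of $\rho$.
\end{definition}

\begin{observation}\label{obs.nil}
The $m$-nilpotent objects are closed under shifts and products. An extension of an $m$-nilpotent and an $m'$-nilpotent object is $(m+m')$-nilpotent. Coinduction from a subgroup preserves $m$-nilpotence, by the description of the image of $\rho_H$ in Observation \ref{obs.strata}.

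If $X$ is $m$-nilpotent, then the unit $X\to\rho'\Phi'X$ is an equivalence. Indeed, both sides are exact in $X$, and the cobar resolution of $\rho Y$ is split.
\end{observation}

\subsection{A Tate orbit lemma for compact Lie groups}

\begin{notation}
Fix a prime $p$. Let $\M_m$ be a finite complex of type $m$, with $\M_0=\Sph$. A $p$-local object is $L_m^f$-local if and only if it is annihilated by $\M_{m+1}$; we set $L_{-1}^f=0$. Put $R_m:=L_m^f\Sph\otimes\operatorname{End}(\M_m)$.

This ring spectrum is $T(m)$-local and Bousfield equivalent to $T(m)$, where $T(0)=\mathbb Q$. By Kuhn's theorem \cite{Kuh}, the Tate construction of a $T(m)$-local spectrum with respect to a finite group $W$ is $T(m)$-acyclic. Since $R_m^{\mathsf tW}$ is an $R_m$-module, it follows that $R_m^{\mathsf tW}\simeq0$.
\end{notation}

\begin{lemma}\label{lem.euler}
Let $Q$ be a finite group, $V$ its reduced complex regular representation, and $a:\Sph\to S^V$ the inclusion. Let $E$ be a $Q$-spectrum supported at $H$. Then $a^j\otimes E\otimes R$ is null for large $j$ in each of the following cases:
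\begin{enumerate}
\item $R=\ZZ$, and $H$ is not a normal subgroup with elementary abelian quotient;
\item $R=R_m$, and $H\neq Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=\W_Q(H)$. By \eqref{eq.pure}, it suffices to show that $R\to S^{jV^H}\otimes R$ is null in $\Sp^{\h W}$ for large $j$.

(1) If $H$ is not normal, then $(V^H)^W=V^{N_Q(H)}\neq0$, so $\Sph\to S^{V^H}$ is already null.

If $H$ is normal, then $V^H$ is the reduced regular representation of $W$, which is not elementary abelian. By the Thom isomorphism, we must show that its Euler class $e\in H^{>0}(W;\ZZ)$ is nilpotent. The class $e$ restricts to zero on every proper subgroup, and so on every elementary abelian subgroup. By Quillen's theorem \cite[Theorem 7.1]{Qui}, its reduction modulo each prime is nilpotent. Hence some power of $e$ is divisible by $|W|$, and is therefore zero.

(2) Let $B$ be the Borel-complete $W$-spectrum associated to $R_m$. The ring $\tE W\otimes B$ has $W$-fixed points $R_m^{\mathsf tW}\simeq0$, so it is zero. Since $V^H\neq0$, the space $S^{\infty V^H}$ is nonequivariantly contractible, and so $S^{\infty V^H}\otimes B\simeq0$. By compactness, $\Sph\to S^{jV^H}\otimes B$ is null for large $j$. So is the corresponding map of $B$-modules.
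\end{proof}

\begin{prop}\label{prop.orbit}
Let $\pi:K\to Q$ be a surjection from a compact Lie group to a finite group. Let $\cA$ be a family of subgroups of $Q$ that contains no normal subgroup with elementary abelian quotient. Let $X$ be a $K$-spectrum that is bounded below or is a $\ZZ$-module. Then
\[
F(E,\ \pi^*\E\cA_+\otimes X)\simeq0
\]
for every $K$-spectrum $E$ supported at $K$.
\end{prop}

\begin{proof}
Call a $K$-spectrum $M$ \emph{negligible} if every map to $M$ from an object supported at $K$ is null. These objects form a tensor ideal, so it is equivalent to ask that $F(E,M)\simeq0$ for all such $E$. Negligible objects are closed under limits, extensions and retracts.

Since $V^Q=0$, the map $\pi^*a\otimes E$ is an equivalence when $E$ is supported at $K$. Hence $M$ is negligible if $\pi^*a^j\otimes M$ is null for some $j$. Now $\E\cA_+$ has a finite filtration whose graded pieces are each supported at one subgroup in $\cA$. By Lemma \ref{lem.euler}(1), the object $\pi^*\E\cA_+\otimes\ZZ\otimes X'$ is therefore negligible for every $K$-spectrum $X'$. A $\ZZ$-module $X$ is a retract of $\ZZ\otimes X$, so this settles that case.

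Suppose that $X$ is bounded below. Let $\overline\ZZ=\fib(\Sph\to\ZZ)$, which is $1$-connective, and put $M_j=\pi^*\E\cA_+\otimes X\otimes\overline\ZZ^{\otimes j}$. The cofiber of $M_{j+1}\to M_j$ is negligible by the previous paragraph. The connectivity of $M_j$ tends to infinity, so $\lim_jM_j\simeq0$. Thus $F(E,M_0)\simeq\lim_jF(E,M_j)\simeq0$.
\end{proof}

\begin{remark}
For $K=Q=C_{p^2}$ and $\cA=\{1\}$, Proposition \ref{prop.orbit} says that $(X_{\h C_p})^{\mathsf t(C_{p^2}/C_p)}\simeq0$. This is the Tate orbit lemma of \cite{NS}.
\end{remark}

\subsection{Uniform nilpotence}

\begin{observation}
Let $r=r(G)$ be the supremum of the ranks of the elementary abelian quotients of subgroups of $G$, taken over all primes. This is finite.

Indeed, embed $G$ in $U(n)$ and suppose that $K\leq G$ surjects onto $(\ZZ/q)^s$. Some finite subgroup of $K$ meets every component \cite[Lemme 5.11]{BS}, and a Sylow $q$-subgroup of it still surjects. A finite $q$-subgroup of $U(n)$ is conjugate to a group of monomial matrices. It is therefore generated by at most $n+\log_2n!$ elements, and this bounds $s$.
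\end{observation}

\begin{theorem}\label{thm.nil}
Every $G$-spectrum that is bounded below or is a $\ZZ$-module is $(d+1)(2r+1)$-nilpotent.
\end{theorem}

\begin{proof}
Let $X$ be such a $G$-spectrum. The tower $F(\E\cF_{l+},X)$ filters $X$ with the $d+1$ graded pieces $F(\E\cF_{l+}\otimes\tE\cF_{l-1},X)$. We show that each is $(2r+1)$-nilpotent.

\emph{Step 1: reduction to a normal identity component.} For a connected subgroup $L$ of dimension $l$, let $\cA^L$ be the family of subgroups $H\leq N_G(L)$ with $H_0\leq L$. Consider the $G$-map
\[
\coprod_{(L)}G\times_{N_G(L)}\E\cA^L\longrightarrow\E\cF_l.
\]
Suppose that $\dim K=l$. If $[g,x]$ is a $K$-fixed point of the source, then $g^{-1}K_0g$ is contained in $L$, and so equals $L$. Hence the $K$-fixed points of the source are those of $\E\cA^{K_0}$, which are contractible. If $\dim K>l$, then neither side has fixed points. So the map becomes an equivalence on tensoring with $\tE\cF_{l-1}$, and our graded piece is
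\[
\prod_{(L)}\coInd_{N_G(L)}^GF\big(\E\cA^L_+\otimes\tE\cF_{l-1},\ \res_{N_G(L)}X\big).
\]
Restriction preserves the hypothesis on $X$, and $r(N_G(L))\leq r$. By Observation \ref{obs.nil}, we may therefore assume that $L$ is normal in $G$. It remains to show that
\[
Z:=F(\E\cA^L_+\otimes\tE\cF_{l-1},X)
\]
is $(2r+1)$-nilpotent.

\emph{Step 2: a double filtration.} For a finite group $Q$, let $\Omega(Q)$ be the number of prime factors of $|Q|$, counted with multiplicity. Let $\cA_b\subset\cA^L$ consist of those $H$ with $\Omega(HL/L)\leq b$. Thus $\cA_{-1}$ is empty and $\bigcup_b\cA_b=\cA^L$. For $i\geq0$ and $b\geq-1$, put
\[
Z(i,b):=F\big(\E\cA_{b+}\otimes\tE\cF_{l-1},\ \tE\cA_{i-1}\otimes X\big).
\]
This is covariant in $i$ and contravariant in $b$. We have $Z\simeq\lim_bZ(0,b)$ and $Z(i,i-1)\simeq0$.

Let $E_b$ be the cofiber of $\E\cA_{b-1+}\to\E\cA_{b+}$, tensored with $\tE\cF_{l-1}$. Its support consists of the subgroups $K$ with $K_0=L$ and $\Omega(K/L)=b$, and is an antichain. The fiber of $Z(i,b)\to Z(i,b-1)$ is $F(E_b,\tE\cA_{i-1}\otimes X)$, which lies in the image of $\rho$ by Observation \ref{obs.antichain}. So
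\begin{equation}\label{eq.window}
Z(i,b)\text{ is $(b-i+1)$-nilpotent for }b\geq i-1.
\end{equation}

\emph{Step 3: distant layers do not interact.} We claim that
\begin{equation}\label{eq.vanish}
F(E_b,\ \E\cA_{i+}\otimes X)\simeq0\qquad\text{for }b>i+r.
\end{equation}
The object $E_b\simeq\E\cA_{b+}\otimes E_b$ is built under colimits from the objects $\Ind_K^G\res_KE_b$ with $K\in\cA_b$. Such an object is zero unless $K$ lies in the support of $E_b$. In that case $\res_KE_b$ is supported at $K$.

For such a $K$, put $Q=K/L$. The restriction of $\cA_i$ to $K$ is the preimage of the family $\{H\leq Q:\Omega(H)\leq i\}$. A normal subgroup $H\leq Q$ with elementary abelian quotient has $\Omega(H)\geq b-r>i$, so it is not in this family. Proposition \ref{prop.orbit} now gives \eqref{eq.vanish}.

\emph{Step 4: the zigzag.} For $b>r$, the square
\[
\begin{tikzcd}
Z(0,b)\arrow{r}\arrow{d}&Z(b-r,b)\arrow{d}\\
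Z(0,b-1)\arrow{r}&Z(b-r,b-1)
\end{tikzcd}
\]
has total fiber $F(E_b,\E\cA_{b-r-1+}\otimes X)$. By \eqref{eq.vanish}, it is a pullback. By induction on $b$, the object $Z(0,b)$ is the limit of the zigzag
\[
Z(0,r)\to Z(1,r)\leftarrow Z(1,r+1)\to Z(2,r+1)\leftarrow\cdots\leftarrow Z(b-r,b).
\]
Taking the limit over $b$ gives a fiber sequence
\[
Z\longrightarrow\prod_{i\geq0}Z(i,i+r)\longrightarrow\prod_{i\geq1}Z(i,i+r-1).
\]
By \eqref{eq.window}, the two products are $(r+1)$-nilpotent and $r$-nilpotent respectively.
\end{proof}

\begin{remark}
We do not claim that the bound in Theorem \ref{thm.nil} is optimal. Only its finiteness is used below.
\end{remark}

\subsection{Bounded chromatic height}

\begin{lemma}\label{lem.blue}
Suppose that $(H)<(K)$ and $\dim H=\dim K$. If $Y\in\Sp^{\h\W(H)}$ is $L_m^f$-local, then $\Phi^K\rho_HY$ is $L_{m-1}^f$-local.
\end{lemma}

\begin{proof}
Let $Z=\M_m\otimes\res_K\rho_HY$, which is an $R_m$-module. We must show that $\Phi^KZ\simeq0$.

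Let $\pi:K\to Q=\pi_0K$ be the projection, and let $\cP$ be the family of proper subgroups of $Q$. Every $G$-conjugate of $H$ that lies in $K$ is a proper subgroup containing $K_0$, so it does not lie in the support of $\pi^*\tE\cP$. Observations \ref{obs.strata} and \ref{obs.ind} then give $F(\pi^*\tE\cP,Z)\simeq0$.

Hence $Z\simeq F(\pi^*\E\cP_+,Z)$. This is a finite extension of objects $F(\pi^*E,Z)$, with $E$ supported at a proper subgroup of $Q$. Each of these is a retract of $F(\pi^*E\otimes R_m,Z)$, on which $\pi^*a$ acts nilpotently by Lemma \ref{lem.euler}(2). Since $\Phi^K(\pi^*a)$ is an equivalence, $\Phi^K$ annihilates all of them.
\end{proof}

\begin{theorem}\label{thm.height}
Every $L_n^f$-local $G$-spectrum is $(d+1)(n+1)$-nilpotent.
\end{theorem}

\begin{proof}
Let $I=\fib(\id\to\rho\Phi)$. Being exact, $I$ preserves $L_n^f$-local objects. Suppose that $X$ vanishes below dimension $l$. By \eqref{eq.rho}, so does $IX$.

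Let $\dim K=l$. Only finitely many subgroups of $K$ have dimension $l$, since they all contain $K_0$. So only finitely many factors of $\rho\Phi X$ have nonzero restriction to $K$, and
\[
\Sigma\,\Phi^KIX\simeq\bigoplus_{(H)<(K),\ \dim H=l}\Phi^K\rho_H\Phi^HX.
\]
By Lemma \ref{lem.blue}, if the geometric fixed points of $X$ in dimension $l$ are $L_m^f$-local, then those of $IX$ are $L_{m-1}^f$-local. So if $X$ is $L_n^f$-local, then $I^{n+1}X$ vanishes below dimension $l+1$.

It follows that $I^{(d+1)(n+1)}X\simeq0$ for every $L_n^f$-local $X$. The cofiber sequences $I^{j+1}X\to I^jX\to\rho\Phi I^jX$ give the required filtration.
\end{proof}

\section{Reconstruction}\label{sec.rec}

In this section we prove Theorems \ref{main.A} and \ref{main.B}. Both proofs proceed by induction on the dimension of subgroups.

\subsection{Descent in a single dimension}

\begin{observation}\label{obs.split}
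The totalization of a split cosimplicial object is preserved by every functor. Hence the totalization of a finite extension of split cosimplicial objects, in a stable $\infty$-category, is preserved by every exact functor.
\end{observation}

\begin{lemma}\label{lem.step}
Let $Y$ be a $\Theta$-coalgebra that vanishes below dimension $l$. Then the counit $\Phi'\rho'Y\to Y$ is an equivalence at every subgroup of dimension at most $l$. The same holds $R$-linearly.
\end{lemma}

\begin{proof}
Put $Z^\bullet=\rho\Theta^\bullet Y$. By \eqref{eq.rho}, each $Z^j$ vanishes below dimension $l$. Also, $\Phi Z^\bullet$ is split. By Observation \ref{obs.comparison}, we must show that $\Phi^K$ preserves the totalization of $Z^\bullet$ when $\dim K\leq l$. This is a statement about underlying $G$-spectra, so it covers the $R$-linear case as well.

Let $(H_1),\dots,(H_m)$ be the $G$-conjugacy classes of the $l$-dimensional subgroups of $K$, in an order that refines subconjugacy. Adjoining them to $\cF_{l-1}$ one at a time gives a chain of families, the last of which contains every subgroup of $K$. Since $\E\cF_{l-1+}\otimes Z^\bullet\simeq0$, we obtain a finite filtration of $\res_KZ^\bullet$ with graded pieces $\res_K(E_i\otimes Z^\bullet)$, where $E_i$ is supported at $H_i$.

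By \eqref{eq.pure}, the $i$th piece is the image of $\Phi^{H_i}Z^\bullet$ under a functor, so it is split. Restriction to $K$ preserves limits, and so Observation \ref{obs.split} finishes the proof.
\end{proof}

\subsection{Reconstruction in one step}

\begin{theorem}\label{thm.one}
The functor $\Phi'$ restricts to equivalences on bounded-below objects and on connective objects. For $R=\ZZ$ or $L_n^f\Sph$, its $R$-linear version is an equivalence.
\end{theorem}

\begin{proof}
By Observation \ref{obs.conn}, a $G$-spectrum $X$ is connective, or bounded below, if and only if $\Phi X$ is. If $X$ is bounded below, then the unit $X\to\rho'\Phi'X$ is an equivalence, by Theorem \ref{thm.nil} and Observation \ref{obs.nil}. It remains to show that the counit $\varepsilon_Y:\Phi'\rho'Y\to Y$ is an equivalence for each bounded-below coalgebra $Y$.

We prove by induction on $l$ that $\varepsilon_Y$ is an equivalence at all subgroups of dimension less than $l$. This is vacuous for $l=0$. Assume it for $l$, and put
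\[
X:=\E\cF_{l-1+}\otimes\rho'Y.
\]
Then $\Phi^HX$ is $Y_H$ if $\dim H<l$, and is zero otherwise. In particular $X$ is bounded below, so its unit is an equivalence. By the triangle identity, $\varepsilon_{\Phi'X}$ is an equivalence.

Let $Y'$ be the cofiber of the composite $\Phi'X\to\Phi'\rho'Y\to Y$. It vanishes below dimension $l$, so by Lemma \ref{lem.step} the map $\varepsilon_{Y'}$ is an equivalence in dimensions at most $l$. By exactness the same holds for $\varepsilon_Y$. This completes the induction, and the case $l=d+1$ is the claim.

The $R$-linear case follows by the same argument. There the unit is an equivalence for every $R$-module, by Theorems \ref{thm.nil} and \ref{thm.height}, and the object $X$ above is an $R$-module.
\end{proof}

Corollary \ref{cor.stab} follows, because the t-structure on $\SpG$ is right complete.

\subsection{Reconstruction in two steps}

\begin{theorem}\label{thm.two}
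The functor $\Phi'$ is comonadic, with comonad $\Theta'$. If $G$ is finite, then $\Phi'$ is an equivalence.
\end{theorem}

\begin{proof}
The comonad was identified in Observation \ref{obs.comparison}. Let $J=\fib(\id\to\rho'\Phi')$, and suppose that $X$ vanishes below dimension $l$. By Lemma \ref{lem.step} and the triangle identity, the unit $X\to\rho'\Phi'X$ is an equivalence on $\Phi^K$ whenever $\dim K\leq l$. So $JX$ vanishes below dimension $l+1$. It follows that $J^{d+1}\simeq0$.

The cofiber sequences
\[
J^{j+1}\longrightarrow J^j\longrightarrow J^j\rho'\Phi'\qquad(0\leq j\leq d)
\]
therefore express the identity of $\SpG$ as a finite extension of functors that factor through $\Phi'$. So every $\Phi'$-split cosimplicial $G$-spectrum is a finite extension of split ones. By Observation \ref{obs.split}, its totalization is preserved by $\Phi'$. Since $\Phi'$ is a conservative left adjoint, it is comonadic by the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}.

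If $d=0$, then the unit is an equivalence because $J\simeq0$, and the counit is an equivalence by Lemma \ref{lem.step}.
\end{proof}

\section{Obstructions to simpler descriptions}\label{sec.obs}

In this section we prove Theorem \ref{main.C}. Throughout, $G$ is infinite, and we fix a circle subgroup $\TT\leq G$. For each part we construct a tower that has a nonzero limit, although the proposed description would force its limit to vanish.

\begin{lemma}\label{lem.lim1}
For each $n\geq1$, let $J_{n,n}\to\cdots\to J_{n,1}$ be a sequence of abelian groups with nonzero composite. Then the tower $S_k=\bigoplus_{n\geq k}J_{n,k}$ has $\lim^1_kS_k\neq0$.
\end{lemma}

\begin{proof}
The tower $\Pi_k=\prod_{n\geq k}J_{n,k}$ has limit zero, so $\lim_k\Pi_k/S_k$ injects into $\lim^1_kS_k$. For each $n$, choose an element of $J_{n,n}$ with nonzero image in $J_{n,1}$. The images of these elements define a nonzero element of $\lim_k\Pi_k/S_k$.
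\end{proof}

\subsection{Lax limits over the poset of subgroups}

We recall the definitions of \cite[\S1]{AMR17}. A left-lax left $\PG$-module is a locally cocartesian fibration $\cE\to\PG$. Let $\sd(\PG)$ be the poset of nonempty finite chains, which lies over $\PG$ by taking maxima. The right-lax limit of $\cE$ consists of the functors $y:\sd(\PG)\to\cE$ over $\PG$ that preserve locally cocartesian morphisms. For such a $y$, the object $y(\tau)$ is obtained from the component $y(\min\tau)$ by applying monodromy functors.

\begin{prop}\label{prop.lax}
Theorem \ref{main.C}(1) holds.
\end{prop}

\begin{proof}
Let $Z_n=\coInd_{C_n}^G\tE\cP$, where $\cP$ is the family of proper subgroups of $C_n\leq\TT$. Then $Z_n^G\simeq\Sph$. By Observations \ref{obs.ind} and \ref{obs.conn}, the object $Z_n$ is supported at $C_n$ and is $(-d)$-connective.

The objects $X_k=\bigoplus_{n\geq k}Z_n$ form a tower in $\SpG_+$, with $\pi_0^GX_k=\bigoplus_{n\geq k}\ZZ$. By Lemma \ref{lem.lim1} and the Milnor sequence, the space $\lim_k\Map(\Sigma^{-1}\Sph,X_k)$ is not contractible.

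Let $x$ and $y_k$ be the images of $\Sigma^{-1}\Sph$ and $X_k$ in the right-lax limit. The end formula for natural transformations gives
\[
\Map(x,y_k)\simeq\lim_{\sigma\subset\tau}\Map_\cE\big(x(\sigma),y_k(\tau)\big),
\]
a limit over the twisted arrow category of $\sd(\PG)$. For fixed $H$ we have $\Phi^HX_k\simeq0$ for large $k$. So for fixed $\tau$, the object $y_k(\tau)$ is zero in its fiber for large $k$, and the corresponding mapping spaces are then contractible. Exchanging limits shows that $\lim_k\Map(x,y_k)$ is contractible. Hence the functor is not fully faithful.
\end{proof}

\subsection{Long composites of $\Phi$-null maps}

Fix a prime $p$. Let $E_n$ be a Lubin--Tate $\mathbb E_\infty$-ring of height $n\geq1$ at $p$, and put
\[
A:=E_n^0(B\TT)=W(k)[[u_1,\dots,u_{n-1},y]],\qquad u_0:=p,\qquad y_j:=[p^j](y).
\]
Let $I_i=(u_0,\dots,u_{i-1})$. For $i<n$, the series $[p](t)$ is congruent modulo $I_i$ to $t^{p^i}g_i(t)$, where $g_i(0)$ is a unit multiple of $u_i$. Each $y_j$ is nonzero modulo $I_n$.

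The next lemma is an algebraic form of the blueshift phenomenon of Greenlees, Hovey and Sadofsky; compare \cite{BHN}.

\begin{lemma}\label{lem.primes}
There are prime ideals $\fp_0\supset\fp_1\supset\cdots\supset\fp_n$ of $A$ such that $y_j\in\fp_j$ for all $j$, and $y_{j-1}\notin\fp_j$ for $j\geq1$.
\end{lemma}

\begin{proof}
We will also arrange that $I_{n-j}\subset\fp_j$. Let $\fp_0$ be the maximal ideal. Given $\fp_{j-1}$, put $i=n-j$ and work in the regular local ring $A/I_i$.

The element $g_i(y_{j-1})$ lies in $(u_i,y_{j-1})\subset\fp_{j-1}$. Let $\fp_j\subset\fp_{j-1}$ be a prime minimal over it. Then $\fp_j$ contains $y_j=y_{j-1}^{p^i}g_i(y_{j-1})$. By Krull's principal ideal theorem, it has height at most one in $A/I_i$.

Suppose that $y_{j-1}\in\fp_j$. Then also $u_i\in\fp_j$. Since $y_{j-1}$ is nonzero modulo $I_n$, we obtain a chain of primes $0\subsetneq(u_i)\subsetneq\fp_j$ in $A/I_i$. This is a contradiction.
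\end{proof}

We realize the injective hulls of these primes by Brown representability, as Benson and Krause \cite{BK} do in modular representation theory.

\begin{prop}\label{prop.chain}
For each $n\geq1$ there are maps of genuine $\TT$-spectra
\[
M_{n,n}\longrightarrow M_{n,n-1}\longrightarrow\cdots\longrightarrow M_{n,0}
\]
such that $M_{n,j}$ is supported at $C_{p^j}$ and the composite is nonzero on $\pi_0^\TT$.
\end{prop}

\begin{proof}
Let $B=F(\E\TT_+,E_n)$, a commutative algebra in $\SpT$. Its homotopy $\pi_*^\TT B$ is even and $2$-periodic, with $\pi_0^\TT B=A$. Let $\lambda^m$ be the character of weight $m$. The Thom isomorphism identifies $B\to S^{\lambda^m}\otimes B$ with multiplication by $[m](y)$. Since $\TT/C_m$ is the unit sphere of $\lambda^m$, every $B$-module $M$ satisfies
\begin{equation}\label{eq.thom}
\TT/C_{m+}\otimes M\simeq\fib\big([m](y):M\to M\big),\qquad S^{\infty\lambda^m}\otimes M\simeq M\big[[m](y)^{-1}\big].
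\end{equation}
By the first formula, $B$ generates its category of modules. So $\pi_*^\TT$ detects equivalences of $B$-modules.

Let $J_j$ be the injective hull of the $A$-module $A/\fp_j$. By Brown representability, the functor $M\mapsto\operatorname{Hom}_A(\pi_0^\TT M,J_j)$ is represented by a $B$-module $M_{n,j}$. It has $\pi_0^\TT M_{n,j}=J_j$, and its odd homotopy groups vanish.

By injectivity, the projection $A/\fp_j\to A/\fp_{j-1}$ extends to a map $J_j\to J_{j-1}$. By the Yoneda lemma, this is induced by a map $M_{n,j}\to M_{n,j-1}$. The composite of these maps sends $1\in A/\fp_n$ to $1\in A/\fp_0$, so it is nonzero on $\pi_0^\TT$.

It remains to find the supports. Since $A$ is noetherian, elements of $\fp_j$ act locally nilpotently on $J_j$, and all other elements act invertibly. By \eqref{eq.thom} and Lemma \ref{lem.primes}, we have $S^{\infty\lambda^{p^j}}\otimes M_{n,j}\simeq0$. So the support of $M_{n,j}$ consists of subgroups of $C_{p^j}$. For $j\geq1$ we also have $\TT/C_{p^{j-1}+}\otimes M_{n,j}\simeq0$. So the support contains no subgroup of $C_{p^{j-1}}$.
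\end{proof}

\begin{theorem}\label{thm.tower}
There is a tower $\cdots\to X_2\to X_1$ of $G$-spectra such that $X_k$ is supported at $C_{p^k}$ and $\lim_kX_k^G\not\simeq0$. Consequently Theorem \ref{main.C}(2) holds.
\end{theorem}

\begin{proof}
Put
\[
X_k=\bigoplus_{n\geq k}\coInd_\TT^GM_{n,k},
\]
with the transition maps given by Proposition \ref{prop.chain}. By Observation \ref{obs.ind}, this is supported at $C_{p^k}$. We have $\pi_0^GX_k=\bigoplus_{n\geq k}\pi_0^\TT M_{n,k}$. So $\pi_{-1}\lim_kX_k^G\neq0$, by Lemma \ref{lem.lim1} and the Milnor sequence.

Consecutive terms of the tower have disjoint supports, so the transition maps are $\Phi$-null. If $\psi(0)\simeq0$, then the tower $\psi\Phi X_k$ has null transition maps, and its limit vanishes. The functors $\Psi:\SpG\to\Sp$ with $\lim_k\Psi(X_k)\simeq0$ are closed under limits, and $X\mapsto X^G$ is not among them. This proves the general assertion.

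Finally, if $\Phi'$ were fully faithful, then we would have $X^G\simeq\Tot\big((\rho\Theta^\bullet\Phi X)^G\big)$ naturally in $X$. This is a limit of functors of the form $\psi\circ\Phi$, which we have just ruled out.
\end{proof}

\subsection{Cyclotomic spectra}

Consider the $\TT$-spectra whose support consists of finite $p$-subgroups. They carry the endofunctor $\phi$ given by the genuine residual action on $\Phi^{C_p}$ and the identification $\TT/C_p\cong\TT$. A \emph{genuine $p$-cyclotomic spectrum} is such an object $X$ together with an equivalence $\phi X\simeq X$. Let $U$ denote the underlying homotopy $\TT$-spectrum.

\begin{cor}\label{cor.cyc}
For every $n$, there are $n$ composable maps of genuine $p$-cyclotomic spectra, each of which becomes null under $U$, whose composite is nonzero. In particular, $U$ does not identify genuine $p$-cyclotomic spectra with a full subcategory of the lax equalizer of the identity and any exact endofunctor of $\Sp^{\h\TT}$.
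\end{cor}

\begin{proof}
Let $\nu$ be inflation along $\TT\to\TT/C_p\cong\TT$, followed by the tensor product with $\tE\cF$, where $\cF$ is the family of subgroups that do not contain $C_p$. Then $\nu$ preserves the above condition on supports, $\phi\nu\simeq\id$, and $U\nu\simeq0$. Since $\phi$ preserves sums,
\[
\widetilde X:=\bigoplus_{j\geq1}\phi^jX\ \oplus\ \bigoplus_{j\geq0}\nu^jX
\]
is a genuine $p$-cyclotomic spectrum, naturally in $X$. It has $X$ as a natural retract in $\SpT$, and $U\widetilde X\simeq\bigoplus_{j\geq0}\Phi^{C_{p^j}}X$. The maps of Proposition \ref{prop.chain} are $\Phi$-null, so applying this construction to them proves the first assertion.

In a lax equalizer, the functor $\hom(X,-)$ is the fiber of a map between two exact functors that factor through $U$. So any two composable maps that become null under $U$ have null composite. This contradicts the case $n=2$.
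\end{proof}

\end{document}
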